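# A short proof that there are many 2-level polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grande and Rué proved that there are at least $c\,n^{-5/2}\rho^{-n}$ combinatorial types of 2-level polytopes of dimension $n-1$, where $c\approx 0.0379$ and $\rho^{-1}\approx 4.8805$. We give a short, self-contained proof. We store an $r\times m$ binary matrix in a 2-level polytope with only $r+2m$ facets. The pigeonhole principle then gives $2^{n^2/4-O(n\log n)}$ types. One further lemma gives the Grande–Rué inequality for every $n\ge1$.

## 1. Introduction

A polytope is *2-level* if, for each facet, the vertices outside that facet lie in one hyperplane parallel to it. Let $\ell(d)$ be the number of combinatorial types of $d$-dimensional 2-level polytopes.

### Previous results

The main theorem of Grande and Rué [3, Theorem 1.1] is

$$\ell(n-1)\ \ge\ c\,n^{-5/2}\rho^{-n},\qquad c\approx0.03791727,\quad \rho^{-1}\approx4.88052854. \tag{1}$$

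Their proof uses the structure theory of 2-level matroids, unique tree decompositions, the dissymmetry theorem, and computer-assisted singularity analysis. It is asymptotic, and produces the right side of (1) up to a factor $1+o(1)$.

Bohn, Faenza, Fiorini, Fisikopoulos, Macchia and Pashkovich [1] determined $\ell(d)$ by computer for $d\le7$. They also observed that stable set polytopes of bipartite graphs give $\ell(d)\ge 2^{\Omega(d^2)}$. Fiorini, Macchia and Pashkovich [2] proved

$$2^{(1-o(1))d^2/4}\le\ell(d)\le2^{O(d^2\log d)}.$$

Their lower bound [2, Section 3] is the simplest earlier proof of (1) that I know, and it applies for large $n$. It has four ingredients:

1. the facet description of stable set polytopes of bipartite graphs;
2. the reconstruction of a graph of minimum degree at least 2 from the triangular faces at the unique simple vertex of its polytope;
3. a quoted estimate for the number of bipartite graphs, with a correction for those of minimum degree less than 2;
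4. to pass to combinatorial types, the fact that combinatorially equivalent 2-level polytopes are affinely equivalent [1].

### What is new

**Theorem.**

**(a)** There are at least $2^{n^2/4-O(n\log n)}$ combinatorial types of $(n-1)$-dimensional 2-level polytopes with exactly $\lceil 3n/2\rceil$ facets.

**(b)** For every $n\ge1$,
$$\ell(n-1)\ \ge\ b(n):=0.038\cdot n^{-5/2}\cdot 4.9^{\,n}.$$

Part (a) implies (1) for large $n$, as well as the lower bound of [2]. Its whole proof is Section 2, which needs none of the four ingredients above. The simplification comes from using polytopes with *linearly many facets*. There are then only $2^{O(n\log n)}$ ways to name the facets, so we can afford to try them all. Once the facets are named, the input can be read directly from the vertex–facet incidences.

Part (b) implies (1) for every $n$, because $c<0.038$ and $\rho^{-1}<4.9$. The asymptotic arguments of [2] and [3] do not give this. It is proved in Section 3, with arithmetic that can be done by hand.

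The idea of storing a bipartite graph in a 2-level polytope comes from [1, 2], and we do not improve their constant $1/4$. Our polytopes are instances of a standard construction: they are Cayley polytopes of faces of a cube, and they generalize stable set polytopes of split graphs. The rounding argument in Lemma 1 is also a standard technique. The proofs use only basic facts about faces of polytopes.

## 2. The construction, and the proof for large $n$

Let $r\ge2$. Let $A=(A_1,\dots,A_m)$ be a list of subsets of $[r]=\{1,\dots,r\}$, each of size at least 2, with repetitions allowed. There are
$$q_r:=2^r-r-1$$
choices for each set. Define $P(A)\subset\mathbb R^{r+2m}$ to be the set of nonnegative solutions $(x,y,z)$ of

$$x_1+\dots+x_r=1,\qquad\quad y_e+z_e=\sum_{i\in A_e}x_i\quad(e\in[m]).$$

Its $0/1$ points are exactly those produced by the following rule.

> $(*)$ Choose $i\in[r]$ and set $x_i=1$. For each $e$ with $i\in A_e$, choose one of $y_e,z_e$ and set it to 1. Set all other coordinates to 0.

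**Lemma 1.** *$P(A)$ is a 2-level polytope of dimension $r+m-1$. Its vertices are the points $(*)$. It has exactly $r+2m$ facets, namely one facet $\{u=0\}$ for each coordinate $u$.*

*Proof.* The $m+1$ equations are independent and have a strictly positive solution. So the dimension is $(r+2m)-(m+1)$.

Given $(x,y,z)\in P(A)$, make the choices in $(*)$ at random. Choose $i$ with probability $x_i$. Then, for each $e$ with $i\in A_e$, choose between the two coordinates with odds $y_e:z_e$. This makes sense because $y_e+z_e\ge x_i>0$. The event $i\in A_e$ has probability $y_e+z_e$, so the random point has mean $(x,y,z)$. Thus $P(A)$ is the convex hull of its $0/1$ points, and these are its vertices.

The only defining inequalities are $u\ge0$, so every facet has the form $\{u=0\}$ for a coordinate $u$. The vertices outside it satisfy $u=1$. Hence $P(A)$ is 2-level.

Finally, for any distinct coordinates $u,v$, some vertex has $u=0$ and $v=1$. Indeed, since all $|A_e|\ge2$, we can start $(*)$ with an $i$ that permits $v=1$ and for which $x_i$ is not the coordinate $u$. In the remaining choices we take $v$ if it is offered, and avoid $u$. So the faces $\{u=0\}$ are proper and none contains another. As they include all the facets, they are exactly the facets. ∎

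**Proof of Theorem (a).** Name each facet by its coordinate. By $(*)$,

$$i\in A_e\iff\text{some vertex lies on neither the facet }x_i\text{ nor the facet }y_e. \tag{2}$$

So $A$ is determined by the combinatorial type of $P(A)$ together with a naming of its facets. Each type therefore comes from at most $(r+2m)!$ lists, and there are at least

$$\frac{q_r^{\,m}}{(r+2m)!}$$

types. Take $r=\lfloor n/2\rfloor$ and $m=\lceil n/2\rceil$. The dimension is $n-1$, and there are $\lceil 3n/2\rceil$ facets. Since $q_r\ge2^{r-1}$ for $r\ge3$, the numerator is at least $2^{n^2/4-O(n)}$. The denominator is $2^{O(n\log n)}$. ∎

## 3. Every dimension

For small $n$ we cannot afford the factor $(r+2m)!$, so we show that the polytope forgets only the labelling of $A$.

**Lemma 2.** *The combinatorial type of $P(A)$ determines $r$ and $m$. It also determines $A$, up to permuting $[r]$ and reordering the list.*

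*Proof.* Let $G(A)$ be the graph whose nodes are the facets, two distinct facets being adjacent if some vertex lies on neither. This graph depends only on the combinatorial type. By $(*)$:

- the nodes $x_1,\dots,x_r$, called *$x$-nodes*, are pairwise nonadjacent;
- $y_e$ and $z_e$ are nonadjacent and have the same neighbours, namely the $x_i$ with $i\in A_e$, and the $y_f,z_f$ with $f\ne e$ and $A_f\cap A_e\neq\emptyset$.

Once the $x$-nodes are known, we can read off $A$ up to relabelling: the sets of $x$-neighbours of the other nodes list each $A_e$ twice.

Suppose that $P(A)$ and $P(A')$ have the same type. Choose an isomorphism $\varphi:G(A)\to G(A')$ that sends as many $x$-nodes as possible to $x$-nodes. It suffices to show that $\varphi$ maps the $x$-nodes onto the $x$-nodes. If it does not, then $\varphi$ or $\varphi^{-1}$ sends some other node to an $x$-node. By symmetry, assume that $\varphi(y_e)$ is an $x$-node.

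Within the neighbourhood of an $x$-node, each node is nonadjacent to exactly one other node, since the only nonadjacent pairs there are the pairs $\{y_f,z_f\}$. So the neighbourhood of $y_e$ has this property too. Pick distinct $i,j\in A_e$. Then $x_i$ and $x_j$ are nonadjacent neighbours of $y_e$, so both are adjacent to all its other neighbours. Hence $A_e=\{i,j\}$, and every $A_f$ that meets $A_e$ contains it.

It follows that $x_i,y_e,x_j,z_e$ induce a 4-cycle, and that all four have the same neighbours outside it. So the permutation $\sigma=(x_i\ \,y_e)(x_j\ \,z_e)$ is an automorphism of $G(A)$. Neither $\varphi(x_i)$ nor $\varphi(x_j)$ is an $x$-node, since both are adjacent to $\varphi(y_e)$. But $\varphi\sigma(x_i)=\varphi(y_e)$ is an $x$-node. Thus $\varphi\sigma$ sends more $x$-nodes to $x$-nodes than $\varphi$ does, a contradiction. ∎

**Proof of Theorem (b).** Up to reordering there are $\binom{q_r+m-1}{m}$ lists $A$. By Lemmas 1 and 2,

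$$\ell(n-1)\ \ge\ \sum_{r=2}^{n}\big\lceil t(r,n-r)\big\rceil,\qquad\text{where}\quad t(r,m):=\frac1{r!}\binom{q_r+m-1}{m}. \tag{3}$$

For $n\le4$ we have $b(n)<1$, and the simplex suffices. For $5\le n\le10$, the following terms of (3) suffice. Here $q_3=4$, $q_4=11$ and $q_5=26$.

| $n$ | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|
| $t(3,n-3)$ | 10/6 | 20/6 | 35/6 | 56/6 | | |
| $t(4,n-4)$ | | 66/24 | 286/24 | 1001/24 | 3003/24 | |
| $t(5,n-5)$ | | | 351/120 | 3276/120 | 23751/120 | 142506/120 |
| sum of ceilings | 2 | 7 | 21 | 80 | 324 | 1188 |
| $\lceil b(n)\rceil$ | 2 | 6 | 20 | 70 | 255 | 959 |

For $n\ge10$ we use the single term $t(\lfloor n/2\rfloor,\lceil n/2\rceil)$. It exceeds $b(n)$ at $n=10$, and $b(n+1)<5\,b(n)$. So it is enough to show that this term grows by a factor of more than 5 at each step. For $r\ge5$, using $q_{r+1}=2q_r+r$, we have

$$\frac{t(r,r+1)}{t(r,r)}=\frac{2^r-1}{r+1}>5$$

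and

$$\frac{t(r+1,r+1)}{t(r,r+1)}=\frac1{r+1}\prod_{k=0}^{r}\frac{2q_r+r+k}{q_r+k}\ \ge\ \frac{2^{r+1}}{r+1}>5.$$

This proves (b), and with it (1) for every $n\ge1$. ∎
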